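# Matrix certificates for secret-key converses: beyond the Gohari–Kramer and Gohari–Anantharam bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gohari and Kramer bound the group secret-key rates of an arbitrary memoryless network. For two terminals observing a source, their bound is the Gohari–Anantharam bound Ψ of 2010. We prove an outer bound for the same networks that contains theirs and is strictly stronger for every number of terminals. It replaces conditional independence by a factorization into positive semidefinite matrices that need not commute. For an explicit family of sources with four letters per terminal, the new bound finds the exact threshold for a positive key rate, while Ψ does not. There is also an open set of sources with zero key capacity and Ψ > 0. This disproves the conjecture that zero key capacity is always explained by a less-noisy comparison.

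## 1. Previous results and what is new

Alphabets are finite and logarithms are natural.

In the source model [2, 3], Alice, Bob and Eve observe i.i.d. copies of $X,Y,Z$. Alice and Bob may talk in public, and their secret-key capacity is $S=S(X;Y\|Z)$. The intrinsic-information bound [4] and its reduced form [5] were improved by Gohari and Anantharam [6]:

$$
S\le\Psi:=\inf_T\big[I(X;Y|T)+\Delta(XY\to T\|Z)\big]\le\hat\Psi:=\inf_T\big[I(X;Y|T)+I(XY;T|Z)\big].
$$

Here

$$
\Delta(A\to T\|Z)=\max_{(U_0,U_1)-A-(T,Z)}\big[I(U_1;T|U_0)-I(U_1;Z|U_0)\big].
$$

Both [1] and [8] record Ψ as the best known upper bound. The bound $\hat\Psi$ remains valid when $T$ is a quantum system [7]; we call that version $\Psi_q$. The main theorem of Gohari and Kramer [1, Theorem 1] extends Ψ to group keys in arbitrary networks.

The bound Ψ vanishes if Eve's channel from $(X,Y)$ is less noisy than the channel to some $T$ with $X-T-Y$ [9]. The recent proof that bound information exists [10] uses this criterion. Refining a conjecture of Maurer and Wolf, Abin and Gohari [8, Remark 2] state the conjecture that the criterion is also necessary for $S=0$.

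Our main result, **Theorem 1** in Section 2, contains [1, Theorem 1]. For two-terminal sources it gives a bound Θ, defined in (4), with $S\le\Theta\le\Psi$.

The following source shows that the improvement is strict. Let $X,Y\in\{0,1,2,3\}$ have joint law

$$
P_c=\frac1{11+6c}\begin{pmatrix}2&1&1&1\\1&1&c&c\\1&c&1&c\\1&c&c&1\end{pmatrix},\qquad 0<c\le1 .
$$

Eve sees $Z=f(X,Y)$. For $i=1,2,3$, the map $f$ sends each of $(0,i),(i,0),(i,i)$ to the symbol $i$. It reveals every other pair exactly.

**Theorem 2.** For this source:

- (a) If $c\ge1/4$, then $S=\Theta=0$. If $c<1/4$, then $S>0$.
- (b) If $c<1/3$, then $\Psi\ge\frac14\big(\frac{1-3c}{11+6c}\big)^2$ and $\Psi_q>0$. If $c\ge1/3$, then $\Psi=0$.

At $c=1/4$ we therefore have $S=0$ and $\Psi\ge10^{-4}$, so the conjecture above is false.

**Theorem 3.**

- (a) For every $k\ge2$ there is a $k$-terminal source for which Theorem 1 gives key capacity 0, while every bound from [1, Theorem 1] is at least $10^{-4}$. The same holds for a two-terminal channel model.
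- (b) For every $N$ there is a source with $S=\Theta=\log2$ and $\Psi\ge\log2+10^{-4}N$.
- (c) There is a nonempty open set of $4\times4\times26$ distributions on which $S=\Theta=0<\Psi$.

**Ideas taken from elsewhere.** The change of eavesdropper is from [6, 1]. Bounding key by relative entropy to a class of useless resources goes back to [11, 12]. Local matrix representations that are stable under tensor powers were recently used to find entangled quantum states with zero key [13, 14], and [15] derives a relative-entropy bound from them. Simultaneous diagonalization by congruence is also used in [13]. Section 8 explains why bounds for quantum states do not give Theorem 2 through the standard embedding.

## 2. The outer bound

### The model

We use the model of [1]. There are $k$ terminals and memoryless channels $W_\ell(y,z|x)$ for $0\le\ell\le L$. Here $x=(x_1,\dots,x_k)$, $y=(y_1,\dots,y_k)$, and Eve receives $z$.

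A code uses the channels in a fixed order, $n$ times in all. It uses $W_0$ exactly $m$ times and $W_\ell$ a total of $\alpha_\ell m+o(m)$ times. Put $\alpha_0=1$.

The terminals have independent private randomness $\xi_i$. Each input of terminal $i$ is a function of $\xi_i$ and its earlier outputs. From its view $O_i=(\xi_i,Y_i^n)$, terminal $i$ computes an estimate $\hat K_{i,V}$ for each group $V\ni i$ with $|V|\ge2$.

Rates $(R_V)$ are achievable if there are codes with $m\to\infty$ and keys $K=(K_V)$, $K_V\in[M_V]$, such that all estimates are correct with probability tending to 1 and

$$
\log M_V=mR_V+o(m),\qquad H(K|Z^n)=\sum_V\log M_V-o(m).
$$

By Fano's inequality we may take $K_V=\hat K_{\min V,V}$.

Extend each channel by an auxiliary output, to $W_\ell(y,z,t|x)$. For an input law $p$, let $\sigma_\ell(p)=\Delta(XY\to T\|Z)$, evaluated under $pW_\ell$.

### Classical terms

A *classical term* $a$ consists of a set $U\subseteq[k]$ with $|U|\ge2$ and a fractional partition λ of $U$. That is, $\lambda_B\ge0$ for $\emptyset\ne B\subsetneq U$, and $\sum_{B\ni i}\lambda_B=1$ for each $i\in U$. Write

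$$
I_\lambda((A_i)_{i\in U}|T)=H(A_U|T)-\sum_B\lambda_BH(A_B|A_{U\setminus B},T).
$$

Its coefficients and its cost are

$$
c_a(V)=\mathbf 1[V\cap U\ne\emptyset]\Big(1-\sum_{B\supseteq V\cap U}\lambda_B\Big),
$$

$$
d_{a,\ell}(p)=I_\lambda((X_iY_i)_{i\in U}|T)-I_\lambda((X_i)_{i\in U})+\Big(\sum_B\lambda_B-1\Big)I(X;Y_UT|X_U).
$$

### Matrix terms

Let Π be a partition of a set $U\subseteq[k]$ into $r\ge2$ blocks.

**Definition.** A nonnegative kernel $Q(y_U,t|x_U)$ is *Π-admissible* if there exist

- matrices $A_C(y_C|x_C)\succeq0$ on finite-dimensional spaces $\mathcal H_C$, for $C\in\Pi$,
- a positive linear functional φ on the matrices on $\bigotimes_C\mathcal H_C$, and
- matrices $G_t\succeq0$ on $\bigotimes_C\mathcal H_C$ with $\varphi(G_t)=1$,

such that

$$
\sum_tQ(y_U,t|x_U)\,G_t\preceq\bigotimes_CA_C(y_C|x_C)\quad\text{for all }x_U,y_U,\tag{1}
$$

$$
\sum_{y_U}\varphi\Big(\bigotimes_CA_C(y_C|x_C)\Big)\le1\quad\text{for all }x_U.\tag{2}
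$$

A *matrix term* $a$ consists of Π and one Π-admissible kernel $Q_\ell$ for each channel. Let $n_V$ be the number of blocks that meet $V$, and define

$$
c_a(V)=\frac{\max(n_V-1,0)}{r-1},\qquad
d_{a,\ell}(p)=\frac1{r-1}\sum_xp(x)\,D\big(W_\ell(y_U,t|x)\,\big\|\,Q_\ell(y_U,t|x_U)\big).
$$

We require these divergences to be finite. The coefficients equal those of the classical term with $\lambda_{U\setminus C}=1/(r-1)$ for $C\in\Pi$.

**Theorem 1.** Fix any auxiliary outputs and any probability weights $\omega_a$ on finitely many classical and matrix terms. All achievable rates satisfy

$$
\sum_VR_V\sum_a\omega_ac_a(V)\le\sum_{\ell=0}^L\alpha_\ell\max_p\Big[\sum_a\omega_ad_{a,\ell}(p)+\sigma_\ell(p)\Big].\tag{3}
$$

A channel whose maximum is zero may be used any number of times.

With classical terms only, (3) is [1, Theorem 1].

### Product kernels and the source model

Every probability kernel of the form $Q=\prod_Cg_C(y_C,t|x_C)$, with $g_C\ge0$, is admissible. Take

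$$
A_C=\operatorname{diag}_t\,g_C,\qquad G_t=|t\cdots t\rangle\langle t\cdots t|,\qquad\varphi(R)=\sum_t\langle t\cdots t|R|t\cdots t\rangle .
$$

This has two consequences.

First, for a source, the choice $Q=P_T\prod_CP_{Y_C|T}$ gives exactly the cost of the corresponding classical term.

Second, the public channel $y_i=z=t=x$ has the product form $\prod_i\mathbf 1[y_i=t,\ t_i=x_i]$. For matrix terms with $U=[k]$, it therefore has $d=\sigma=0$.

For two-terminal sources, Theorem 1 thus gives

$$
S\le\Theta:=\inf_{T,\ Q\text{ admissible}}\big[D(P_{XYT}\|Q)+\Delta(XY\to T\|Z)\big]\le\Psi.\tag{4}
$$

## 3. An operator Hölder inequality

For positive definite $A,B$ and $0\le\theta\le1$, the weighted geometric mean is

$$
A\#_\theta B=A^{1/2}(A^{-1/2}BA^{-1/2})^\theta A^{1/2}.
$$

It extends to semidefinite matrices by decreasing limits. We use these standard properties [16]:

- It is monotone in each argument.
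- It is superadditive: $(A+A')\#_\theta(B+B')\succeq A\#_\theta B+A'\#_\theta B'$.
- It commutes with congruence by an invertible matrix.
- It equals $A^{1-\theta}B^\theta$ when $A$ and $B$ commute.

**Lemma 4.** Let $s,t$ range over finite sets and $C$ over $r$ blocks. Let $q(s,t)\ge0$, $B_{C,s}\succeq0$ and $G_t\succeq0$. If $\sum_tq(s,t)G_t\preceq\bigotimes_CB_{C,s}$ for every $s$, then

$$
\sum_t\Big(\sum_sq(s,t)^{1/r}\Big)^rG_t\preceq\bigotimes_C\sum_sB_{C,s}.
$$

*Proof.* The conclusion has the same form as the hypothesis. By merging two indices at a time, we may therefore assume $s\in\{1,2\}$. By adding $\varepsilon I$ and letting $\varepsilon\to0$, we may assume each $B_{C,s}$ is positive definite.

Define

$$
A\star B=\sum_{h=0}^r\binom rh A\#_{h/r}B .
$$

This operation is monotone and superadditive, and $(aG)\star(bG)=(a^{1/r}+b^{1/r})^rG$ for scalars $a,b\ge0$. With $R_s=\bigotimes_CB_{C,s}$, the hypothesis gives

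$$
R_1\star R_2\succeq\sum_t\big(q(1,t)^{1/r}+q(2,t)^{1/r}\big)^rG_t .
$$

Write $B_{C,1}=F_CF_C^*$ and $B_{C,2}=F_CD_CF_C^*$, with $F_C$ invertible and $D_C$ positive diagonal. Put $F=\bigotimes F_C$ and $D=\bigotimes D_C$. Then

$$
R_1\star R_2=F(I+D^{1/r})^rF^*\preceq F\Big(\bigotimes_C(I+D_C)\Big)F^*=\bigotimes_C(B_{C,1}+B_{C,2}).
$$

The middle step applies the scalar Hölder inequality $(1+\prod_Cd_C^{1/r})^r\le\prod_C(1+d_C)$ to each diagonal entry. ∎

## 4. Proof of Theorem 1

Fix a code. In this section $X_j,Y_j$ denote all inputs and outputs at time $j$, and $\ell(j)$ is the channel used then. Let $p_j$ be the conditional law of $X_j$ given $T^{j-1}$. We prove

$$
I(K;T^n)\le\sum_j\mathbb E\,\sigma_{\ell(j)}(p_j)+o(m),\tag{5}
$$

and, for every term $a$,

$$
m\sum_Vc_a(V)R_V\le\sum_j\mathbb E\,d_{a,\ell(j)}(p_j)+I(K;T^n)+o(m).\tag{6}
$$

Averaging (6) with weights $\omega_a$ and inserting (5) gives (3). The error terms do not depend on $n$, which proves the last sentence of the theorem.

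**Step 1: proof of (5).** This step follows [1]. Secrecy gives $I(K;Z^n)=o(m)$, and telescoping gives

$$
I(K;T^n)-I(K;Z^n)=\sum_j\big[I(K;T_j|T^{j-1}Z_{j+1}^n)-I(K;Z_j|T^{j-1}Z_{j+1}^n)\big].
$$

Given $T^{j-1}$, the variables at time $j$ have law $p_jW_{\ell(j)}$, and $(K,Z_{j+1}^n)-(X_j,Y_j)-(T_j,Z_j)$ is a Markov chain. So the $j$th summand is at most $\mathbb E\,\sigma_{\ell(j)}(p_j)$.

**Step 2: proof of (6) for classical terms.** This step also follows [1]. Let $\hat K_i$ be the list of estimates of terminal $i$. By Fano's inequality, the left side of (6) equals $I_\lambda((\hat K_i)_{i\in U})+o(m)$.

By [1, Appendix A], $I_\lambda$ does not increase under local processing, and $I_\lambda((A_i))\le I_\lambda((A_i)|T)+I(A_U;T)$. Hence the left side of (6) is at most

$$
I_\lambda((O_i)_{i\in U}|T^n)+I(K;T^n)+o(m).
$$

The dependence-balance inequality [1, Lemma 1] bounds the first term by $\sum_j\mathbb E\,d_{a,\ell(j)}(p_j)$.

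Steps 3–5 prove (6) for a matrix term.

**Step 3: the certificate extends to the whole protocol.** The views $o_C$ of a block determine all its inputs. Using at time $j$ the certificate of $Q_{\ell(j)}$, define

$$
\mathbf A_C(o_C)=P(\xi_C)\bigotimes_jA_C(y_{Cj}|x_{Cj}),\qquad\mathbf G_{t^n}=\bigotimes_jG_{t_j},\qquad\boldsymbol\varphi=\bigotimes_j\varphi_j,
$$

$$
\mathbf Q(o_U,t^n)=P(\xi_U)\prod_jQ_{\ell(j)}(y_{Uj},t_j|x_{Uj}).
$$

Inequalities between positive semidefinite matrices may be tensored, so (1) gives

$$
\sum_{t^n}\mathbf Q(o_U,t^n)\mathbf G_{t^n}\preceq\bigotimes_C\mathbf A_C(o_C).\tag{7}
$$

Let $\bar{\mathbf A}_C=\sum_{o_C}\mathbf A_C(o_C)$. Sum over $y_{Un}$, then over $y_{U,n-1}$, and so on, using (2) each time. This gives

$$
\boldsymbol\varphi\Big(\bigotimes_C\bar{\mathbf A}_C\Big)\le1.\tag{8}
$$

In particular, $\mathbf Q$ has total mass at most 1.

Given $(\xi_U,Y_U^{j-1},T^{j-1})$, the input $X_{Uj}$ is fixed. The law of $(Y_{Uj},T_j)$ is then a mixture of the laws $W_{\ell(j)}(\cdot|x)$ over the inputs outside $U$. The chain rule and convexity of divergence give

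$$
\mathcal D:=D(P_{O_UT^n}\|\mathbf Q)\le(r-1)\sum_j\mathbb E\,d_{a,\ell(j)}(p_j).\tag{9}
$$

We have used that the cost of a matrix term is linear in $p$.

**Step 4: apply Lemma 4 to the key values.** Let $s=(s_V)_{V\cap U\ne\emptyset}$ range over the $M$ possible tuples of these keys. Its restriction $s_C=(s_V)_{V\cap C\ne\emptyset}$ takes $M_C$ values. Counting gives

$$
\sum_C\log M_C-\log M=(r-1)\,m\sum_Vc_a(V)R_V+o(m).\tag{10}
$$

Let $\Omega_{C,s}$ be the set of views $o_C$ for which every estimate made in $C$ agrees with $s$. Put

$$
\Omega_s=\prod_C\Omega_{C,s},\qquad B_{C,s}=\sum_{o_C\in\Omega_{C,s}}\mathbf A_C(o_C),\qquad q(s,t^n)=\mathbf Q(\Omega_s,t^n).
$$

Summing (7) over the product set $\Omega_s$ gives the hypothesis of Lemma 4.

The set $\Omega_{C,s}$ depends only on $s_C$, and different values of $s_C$ give disjoint sets. Hence $\sum_sB_{C,s}\preceq(M/M_C)\bar{\mathbf A}_C$. Apply Lemma 4, then $\boldsymbol\varphi$, then (8):

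$$
\sum_{t^n}\Big(\sum_sq(s,t^n)^{1/r}\Big)^r\le\prod_C\frac M{M_C}.\tag{11}
$$

**Step 5: pass to entropies.** The sets $\Omega_s$ are disjoint, and their union $\mathcal E$ has probability $1-o(1)$. Let $(\tilde K,\tilde T)$ have law $\tilde P(s,t^n)=P(\Omega_s,t^n)/P(\mathcal E)$.

Apply the Gibbs inequality $\log\sum_ug_u\ge H(\pi)+\sum_u\pi_u\log g_u$ to both sums in (11). This yields

$$
\sum_C\log\frac M{M_C}\ge H(\tilde T)+rH(\tilde K|\tilde T)+\mathbb E\log q(\tilde K,\tilde T)=(r-1)H(\tilde K|\tilde T)-D(\tilde P\|q).\tag{12}
$$

The law $\tilde P$ is within $o(1)$ in total variation of the law of $((K_V)_{V\cap U\ne\emptyset},T^n)$. The continuity bound for conditional entropy depends only on the alphabet of the first variable, and $\log M=O(m)$. Therefore

$$
H(\tilde K|\tilde T)\ge\log M-I(K;T^n)-o(m).
$$

Since $\mathbf Q$ has mass at most 1, the log-sum inequality gives $\mathcal D\ge P(\mathcal E)D(\tilde P\|q)-\log2$. The lower bound on $D(\tilde P\|q)$ from (12) has size $O(m)$, so the factor $P(\mathcal E)$ changes it by $o(m)$. Thus

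$$
\mathcal D\ge\sum_C\log M_C-\log M-(r-1)I(K;T^n)-o(m).
$$

Together with (9) and (10), this is (6). ∎

## 5. A criterion for zero key

**Corollary 5.** Let $P(x,y)=\operatorname{tr}(A_xB_y)$ with positive semidefinite $d\times d$ matrices $A_x,B_y$. Suppose that $Z$ determines the product $A_XB_Y$ up to a positive scalar. Then $P_{XYZ}$ is admissible, and $S=\Theta=0$.

*Proof.* Discard values of $Z$ of probability zero. By assumption there are matrices $C_z$ of trace 1 such that $A_xB_y=P(x,y)C_z$ whenever $P(x,y,z)>0$.

Identify $\mathbb C^d\otimes\mathbb C^d$ with the $d\times d$ matrices under the Hilbert–Schmidt inner product. Then $R_{xy}=A_x\otimes B_y^{\mathsf T}$ acts by $M\mapsto A_xMB_y$. Put

$$
\varphi(R)=\langle I,R(I)\rangle,\qquad G_z=|C_z\rangle\langle C_z| .
$$

We have $\varphi(G_z)=|\operatorname{tr}C_z|^2=1$ and $\varphi(R_{xy})=P(x,y)$, so (2) holds.

For $R\succeq0$, Cauchy–Schwarz gives $|R(I)\rangle\langle R(I)|\preceq\varphi(R)R$. Hence $P(x,y)G_z\preceq R_{xy}$ whenever $P(x,y,z)>0$. Averaging with weights $P(z|x,y)$ gives (1). When $P(x,y)=0$, (1) is trivial.

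Now take $T=Z$ and $Q=P$ in (4). ∎

## 6. Proof of Theorem 2

### Zero key for $c\ge1/4$

Choose θ with $c=1-\frac34\sin^22\theta$, and let ζ be a primitive cube root of unity. The unit vectors $u_i=(\cos\theta,\ \zeta^i\sin\theta)$, $i=1,2,3$, satisfy $|\langle u_i,u_j\rangle|^2=c$ for $i\ne j$.

Put

$$
B_0=I_2,\qquad B_i=u_iu_i^*,\qquad A_x=\frac{B_x}{11+6c}.
$$

Then $\operatorname{tr}(A_xB_y)=P_c(x,y)$. Since $B_0B_i=B_iB_0=B_iB_i$, Eve's symbol determines $A_XB_Y$. Corollary 5 gives $S=\Theta=0$.

### Positive key for $c<1/4$

We use advantage distillation in the style of [2, 9], on blocks of $2N$ samples.

Alice takes bit 0 if her symbols are zero exactly on the first half of the block, and bit 1 if they are zero exactly on the second half. Bob does the same with "nonzero" in place of "zero". They publicly discard the block unless both obtain a bit.

Up to a common factor, each of the two agreeing outcomes has probability $9^N$. Each of the two disagreeing outcomes has probability $2^N(3+6c)^N=(6+12c)^N$. As $6+12c<9$, the error probability $\varepsilon_N$ of a retained block tends to 0.

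Given either agreeing outcome, Eve's string is uniform on $\{1,2,3\}^{2N}$. So for a retained block,

$$
H(K_A|Z^{2N})-H(K_A|K_B)\ge(1-\varepsilon_N)\log2-h(\varepsilon_N),
$$

where $h$ is binary entropy. The left side is an achievable key rate per retained block [2, 3], and the right side is positive for large $N$. This proves (a).

### The lower bound on Ψ

We use a form of Bell's three-event inequality. For a nonnegative $4\times4$ matrix $q$, let

$$
\beta(q)=\sum_{i=1}^3\min\{q_{0i},\ q_{i0},\ q_{0i}+q_{i0}-q_{ii}\}-q_{00}-\frac12\sum_{\substack{i,j\ge1\\i\ne j}}q_{ij}.
$$

This function is positively homogeneous and 1-Lipschitz in the entrywise $\ell_1$ norm. It is linear on matrices with $q_{0i}=q_{i0}=q_{ii}$ for all $i$. Also

$$
\beta(P_c)=\frac{1-3c}{11+6c}.
$$

We claim that $\beta(q)\le0$ whenever $q_{xy}=a_xb_y$ with $a,b\ge0$. By continuity and homogeneity, assume $a_0=b_0=1$. Let $e_i=\min\{a_i,b_i,1\}$. The $i$th minimum in β equals $\min\{a_i,\,b_i,\,1-(1-a_i)(1-b_i)\}$, which is at most $e_i$. Also $a_ib_j\ge e_ie_j$. Hence

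$$
\beta(q)\le\sum_ie_i-1-\sum_{i<j}e_ie_j=-\prod_i(1-e_i)-\prod_ie_i\le0 .
$$

**Lemma 6.** Let $P'$ be any source with $X,Y\in\{0,1,2,3\}$. Put $F=f(X,Y)$, and suppose $\varepsilon:=\|P'_{XY}-P_c\|_1\le\beta(P_c)$. Then

$$
\Psi(P')\ge\tfrac14(\beta(P_c)-\varepsilon)^2-H(Z|F).
$$

*Proof.* Given $T$, define

$$
\mu_t(x,y)=P_c(x,y)P'(t|f(x,y)),\qquad\mu'_t(x,y)=P'(x,y)P'(t|f(x,y)),
$$

$$
\nu_t(x,y)=P'(t)P'(x|t)P'(y|t).
$$

The matrices $\mu_t$ lie where β is linear, and they sum to $P_c$. Also $\beta(\nu_t)\le0$ by the claim. Therefore

$$
\beta(P_c)=\sum_t\beta(\mu_t)\le\|\mu-\nu\|_1\le\varepsilon+\|P'_{XYT}-\mu'\|_1+\|P'_{XYT}-\nu\|_1 .
$$

We have $D(P'_{XYT}\|\mu')=I(XY;T|F)$ and $D(P'_{XYT}\|\nu)=I(X;Y|T)$. Pinsker's inequality gives

$$
I(X;Y|T)+I(XY;T|F)\ge\tfrac14(\beta(P_c)-\varepsilon)^2 .
$$

Finally, the choice $U_0=F$, $U_1=(X,Y)$ shows that $\Delta(XY\to T\|Z)\ge I(XY;T|F)-H(Z|F)$. ∎

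With $\varepsilon=0$ and $Z=F$, Lemma 6 gives the lower bound in (b). The last line of its proof also shows that $\Psi=\hat\Psi$ whenever $Z$ is a function of $(X,Y)$, as noted in [8].

### $\Psi=0$ for $c\ge1/3$

Call the matrices $P(\cdot,\cdot,t)$ the *slices* of a distribution. For each of the six nonempty proper subsets $J\subset\{1,2,3\}$, take the slice equal to $1/3$ on $(J\cup\{0\})^2$ and zero elsewhere. For distinct $i,j\ge1$, take the slice with the single entry $c-1/3$ at $(i,j)$.

These slices have rank at most one and sum to $(11+6c)P_c$. Each is constant on the fibres of $f$. After normalization they define a variable $T$, generated from $Z$, with $I(X;Y|T)=0$.

### A quantum $T$ does not close the gap

We show that $\Psi_q=0$ implies $\hat\Psi=0$, by iterating a recovery map as in [18].

Suppose a quantum $T$ has $I(X;Y|T)+I(XY;T|Z)\le\delta$. By [17], some channel $T\to YT$ maps $\rho_{XT}$ to within trace distance $\sqrt\delta$ of $\rho_{XYT}$. Measuring its output $Y$ preserves this bound. Apply the resulting instrument $N$ times in succession to $T$, obtaining $Y_1,\dots,Y_N$, and put $Y_0=Y$.

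By contractivity of trace distance, the law of $(X,Y_1,\dots,Y_j)$ is within $\sqrt\delta$ of the law of $(X,Y_0,\dots,Y_{j-1})$. So for fixed $N$, as $\delta\to0$,

$$
I(X;Y|Y_1\cdots Y_j)=I(X;Y_0\cdots Y_j)-I(X;Y_0\cdots Y_{j-1})+o(1).
$$

The sum over $1\le j\le N$ is at most $\log4+o(1)$. Hence some classical $T'=(Y_1,\dots,Y_j)$ has $I(X;Y|T')\le(\log4)/N+o(1)$. By data processing, $I(XY;T'|Z)\le\delta$.

Letting $\delta\to0$ and then $N\to\infty$ gives $\hat\Psi=0$. For $c<1/3$ this contradicts Lemma 6, so $\Psi_q>0$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Let $P$ be the source of Theorem 2 with $c=1/4$.

**(a)** Give $X$ to terminal 1 and $Y$ to all other terminals. Consider a key for all terminals, with free public discussion. The matrix term with blocks $\{1\}$ and $\{2,\dots,k\}$ gives the bound 0.

Every classical term has $c_a([k])=1$. If $1\notin U$, its cost on the source is $H(Y|T)$. If $1\in U$, the cost is

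$$
H(XY|T)-H(X|YT)-\lambda_{U\setminus\{1\}}H(Y|XT).
$$

Both are at least $I(X;Y|T)$. The maximum for the public channel is nonnegative, as a deterministic input shows. So every bound from [1, Theorem 1] is at least $\Psi\ge10^{-4}$.

For the channel model, use the channel $P(y,z|x)$. Replacing $A_x$ by $A_x/P(x)$ shows that this kernel is admissible, so Theorem 1 gives 0. Evaluating the bound of [1] at the input law $P_X$ gives at least Ψ.

**(b)** Take $N$ independent copies of $P$ and one perfect secret bit. Tensor products of admissible kernels are admissible, so $\log2\le S\le\Theta\le\log2$.

For independent sources $(X_i,Y_i,Z_i)$ and any $T$, put $T_i=(T,X^{i-1},Y^{i-1})$. Writing $\mathbf X,\mathbf Y,\mathbf Z$ for the full tuples, the chain rule gives

$$
I(\mathbf X;\mathbf Y|T)\ge\sum_iI(X_i;Y_i|T_i),\qquad I(\mathbf X\mathbf Y;T|\mathbf Z)\ge\sum_iI(X_iY_i;T_i|Z_i).
$$

Thus $\hat\Psi$ is superadditive (compare [8]). Since $\mathbf Z$ is a function of $(\mathbf X,\mathbf Y)$, we get $\Psi=\hat\Psi\ge\log2+10^{-4}N$.

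**(c)** Admissible sources are closed under two operations:

- Local noise κ: replace $A_x$ by $\sum_{x'}\kappa(x|x')A_{x'}$, and likewise for Bob.
- Mixtures in which Eve learns the component: take direct sums of the certificates, with the mixture weights absorbed into Alice's matrices.

Fix a small $\eta>0$. Let κ replace a symbol by a uniform one with probability η. For a $4\times4$ matrix $M$, let $\widetilde M$ be its image under $\kappa\otimes\kappa$. Let $P_z$ be the ten slices of $P$, and let $E_{xy}$ be the sixteen matrix units.

Define a source $P^*$ with the 26 slices $(1-\eta)\widetilde P_z$ and $\eta\widetilde P_{XY}(x,y)E_{xy}$. Let $P'$ be sufficiently close to $P^*$, with corresponding slices $M_z$ and $N_{xy}$. Set

$$
L_z=(1-\eta/2)\widetilde P_z-M_z,\qquad\sum_{x,y}N_{xy}-\sum_zL_z=\sum_{x,y}\gamma_{xy}\widetilde E_{xy}.
$$

The second equation defines γ, because the $\widetilde E_{xy}$ form a basis.

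At $P'=P^*$ we have $L_z=(\eta/2)\widetilde P_z$ and $\gamma_{xy}=(\eta/2)P(x,y)$. So at that point the 26 matrices $L_z$ and $\gamma_{xy}\widetilde E_{xy}$ are entrywise positive, and they have positive coordinates in the basis $(N_{xy})$. By continuity the coordinates remain positive near $P^*$. These 26 matrices sum to $\sum N_{xy}$, so their coordinates form a stochastic matrix.

Let Eve apply this matrix to her sixteen letters $(x,y)$ and keep her other ten letters. The resulting $T$ has slices $(1-\eta/2)\widetilde P_z$ and $\gamma_{xy}\widetilde E_{xy}$. This distribution is admissible by the two closure properties. Since $T$ is generated from $Z$, we have $\Delta(XY\to T\|Z)=0$, and hence $\Theta(P')=0$.

Finally, $\|P'_{XY}-P_{XY}\|_1$ and $H(Z|f(X,Y))$ tend to 0 as $\eta\to0$ and $P'\to P^*$. Lemma 6 then gives $\Psi(P')>0$. ∎

## 8. Scope

**Bounds for quantum states.** When $Z$ is a function of $(X,Y)$, one can bound $S$ by the distillable key of the state $\rho=\sum_z|\psi_z\rangle\langle\psi_z|$, where $\psi_z=\sum_{x,y}\sqrt{P(x,y,z)}\,|xy\rangle$ [19]. This route cannot give Theorem 2(a). The partial transpose of ρ, restricted to $|01\rangle,|10\rangle,|11\rangle$, is a positive multiple of

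$$
\begin{pmatrix}1&0&1\\0&1&1\\1&1&1\end{pmatrix},
$$

which has determinant $-1$. So ρ has an entangled two-qubit block and is distillable [20]. Every upper bound on its distillable key, including that of [15], is therefore positive.

**What remains open.** The new terms correspond to fractional partitions that come from ordinary partitions, which covers every case with $k=2$. For other fractional partitions, Theorem 1 keeps the terms of [1]. Each certificate is a finite list of matrix inequalities, but we have no bound on the dimension needed to approach Θ. We do not claim that $\Theta=S$ in general, and we do not settle the conjecture of [8] on the binary XOR source.
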